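\documentclass{amsart}

\title[Periodic maps without finite-dimensional models]{Periodic homeomorphisms of closed manifolds without finite-dimensional homotopy models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\id}{\mathrm{id}}
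\newcommand{\longra}{\longrightarrow}
\newcommand{\bor}{\rightsquigarrow}
\newcommand{\x}{\times}
\newcommand{\wh}{\widehat}
\newcommand{\inv}{^{-1}}

\begin{document}

\begin{abstract}
A proper action of a Lie group on a manifold has the equivariant homotopy type of a CW complex if its fixed sets are locally contractible (Q~Khan). We show that, without this hypothesis, not even the Borel construction need come from a finite-dimensional complex. For each prime $p$, a connected sum of four products of spheres has continuum many homeomorphisms of period $p$, each piecewise linear off one point, that are Borel equivalent neither to each other nor to any finite-dimensional $\Z/p$-CW complex (\ref{thm:main}). Hence a homotopy-coherent action of $\Z/p$ on a finite wedge of spheres need not be realizable in finite dimensions (\ref{cor:wedge}). Examples follow for every Lie group with torsion (\ref{cor:Lie}). Conversely, on a simply connected closed manifold, a finite-dimensional model exists whenever the fixed set has no first cohomology mod $p$ (\ref{thm:positive}).
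\end{abstract}

\maketitle

\section*{Historical introduction and statement of results}

P\,A~Smith discovered (1938) that the fixed set of a homeomorphism of prime period $p$ behaves, in mod $p$ cohomology, as though the homeomorphism were smooth. R\,H~Bing showed (1952) that the action can nonetheless be wild \cite{Bing}. A proof of the Hilbert--Smith conjecture has recently been announced \cite{HS}, according to which only Lie groups occur as effective locally compact transformation groups of connected manifolds. One is left to ask how far their continuous actions can depart from the smooth ones.

The known comparison theorems are positive. J~Jaworowski proved (1976) that a finite group action on a manifold is an equivariant euclidean neighborhood retract once its fixed sets are locally contractible \cite{Jaworowski}. Under the same hypothesis, Q~Khan proved (2019) that a Palais-proper action of any Lie group $G$ has the $G$-homotopy type of a countable $G$-CW complex \cite[7.1]{Khan}. In dimension three, J~Pardon proved (2021) that every continuous action of a finite group is a limit of smooth ones \cite{Pardon}.

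Some hypothesis is needed in Khan's theorem, since a $G$-homotopy equivalence remembers the homotopy type of each fixed set. However, the cohomological theory of transformation groups sees an action only through its Borel construction $X_{hG} \longra BG$, and this is far less sensitive. For instance, any action on euclidean space is Borel equivalent to the action on a point. So one asks:
\begin{quote}
\emph{Is every action of a finite group on a closed manifold Borel equivalent to a finite-dimensional $G$-CW complex?}
\end{quote}
The bound on dimension is essential, because every action is Borel equivalent to a free complex of infinite dimension. An affirmative answer would mean that wild actions exhibit nothing new to Borel's theory.

The question is a special case of a realization problem in homotopy theory. G~Cooke observed (1978) that any fibration over $BG$ is the Borel construction of an action on a complex, of infinite dimension in general \cite{Cooke}. When the fiber is a finite complex, one would like the action to be finite-dimensional. This passage from homotopy actions to actual ones was studied by A~Assadi \cite{Assadi}, and it is a central step in constructions of actions on spheres and their products \cite{AS,HY}. We know of no earlier fibration over $B\Z/p$, with finite simply connected fiber, for which it has been shown impossible.

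Our main theorem (\ref{thm:main}) answers both questions negatively, for every prime $p$. For each $n \geqslant 23$, the manifold
\[
M^n ~:=~ (S^3 \x S^{n-3}) \,\#\, (S^3 \x S^{n-3}) \,\#\, (S^4 \x S^{n-4}) \,\#\, (S^5 \x S^{n-5})
\]
has continuum many Borel-inequivalent actions of $\Z/p$, none Borel equivalent to a finite-dimensional complex. Each satisfies Khan's hypothesis away from a single point. Since this wildness is a homotopy invariant, it survives deformation, concordance, and stabilization, and it is not resolved by any map of degree prime to $p$ (\ref{cor:deform}). The fiber can be changed to a wedge of spheres (\ref{cor:wedge}), and the group to any Lie group with torsion (\ref{cor:Lie}). In the other direction, on a simply connected closed manifold, an arbitrarily wild action of $\Z/p$ has a finite-dimensional model if its fixed set $F$ satisfies $\check H^1(F;\F_p)=0$ (\ref{thm:positive}).

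The obstruction is as follows. By the Sullivan conjecture, the Borel construction determines the $p$-profinite shape of $F$ (\ref{prop:Sullivan}). So it determines the cohomology of a $\Z_p^2$-tower of covers of $F$, which is a module over $\F_p[[x,y]]$. A finite-dimensional model would carry the fundamental class of $F$ on a finite complex. By Poincar\'e duality, the torsion of the module would then satisfy equations with only finitely many terms from the group $\Z_p^2$ (\ref{thm:obstruction}). We construct a fixed set for which the module is supported on a formal curve $y=\varphi(x)$ that satisfies no such equation. The coefficients of $\varphi$ are stored in cells converging to the wild point.

Several ideas are borrowed. That a fundamental cycle makes a Poincar\'e space finitely dominated goes back to W~Browder \cite{Browder}. Discrete and continuous cohomology of pro-$p$ groups are compared in \cite{FKRS}, and Ivanov--Mikhailov \cite{IM} distinguish them by means of power series over $\F_p$. Thickening a telescope of equivariant maps of degree zero is the method of Conner--Floyd \cite{CF}. The last step of Theorem~\ref{thm:positive} is the usual attachment of free cells, as in L~Jones \cite{Jones}.

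\section{Borel maps and profinite fixed sets}

Throughout, $p$ is a prime and $C$ is the cyclic group of order $p$. Cohomology has coefficients in $\F_p$ unless others are shown. Write $H_C^*(X) := H^*(X_{hC})$, and let $t$ generate $H^2(BC)$. Manifolds are separable and metrizable, and ENR abbreviates euclidean neighborhood retract.

\begin{defn}
Let $G$ be a Lie group. Let $Z$ and $X$ be $G$-spaces whose underlying spaces have the homotopy types of CW complexes. A \textbf{Borel map} $Z \bor X$ is a $G$-map $EG \x Z \longra X$. It is a \textbf{Borel equivalence} if it is a homotopy equivalence of underlying spaces. This amounts to a fiber homotopy equivalence $Z_{hG} \longra X_{hG}$ over $BG$, so the relation is symmetric.

A $C$-space is \textbf{tame} if it is a $C$-homotopy retract of a finite-dimensional $C$-CW complex. No bound is placed on the number of cells.
\end{defn}

\begin{exm}[Jaworowski]\label{exm:tame}
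Let $C$ act on a manifold with locally contractible fixed set. The manifold is an equivariant retract of an invariant open subset of a representation \cite{Jaworowski}, hence is tame. This includes all smooth, piecewise linear, and locally linear actions, and all topological $C$-manifolds in the sense of \cite{Khan}.
\end{exm}

We use the standard theory of \textbf{$p$-profinite spaces} \cite{Morel,Lurie}. These form the pro-category $\cP$, in the homotopy-coherent sense, on the spaces with finitely many components and finitely many nontrivial homotopy groups, each a finite $p$-group. The cohomology of an object is the colimit of the cohomologies of its stages. A map is an equivalence if and only if it is an isomorphism on cohomology, and $\cP$ has all homotopy limits. A space $X$ has a completion $\wh X \in \cP$ with $H^*(\wh X)=H^*(X)$. Completion has a right adjoint $T \longmapsto |T|$, the homotopy inverse limit.

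The \textbf{$p$-profinite shape} of a compact subset $F$ of euclidean space is $\check F := \lim \wh N_i$, for any decreasing sequence of compact polyhedra $N_i$ with intersection $F$. It is functorial in $F$, and $H^*(\check F)$ is the \v{C}ech cohomology $\check H^*(F)$.

Here is the Sullivan conjecture \cite{Miller,Carlsson,Lannes} in its profinite form \cite{Morel,Lurie}.\footnote{It also follows from the classical form, since $|\cdot|$ preserves limits, detects equivalences, and takes the completion of a finite complex to its Bousfield--Kan completion.}

\begin{lem}[Miller--Carlsson--Lannes]\label{lem:Sullivan}
Let $U$ be a finite simplicial $C$-complex. Then $\wh{U^C} \longra (\wh U)^{hC}$ is an equivalence, the homotopy fixed points being formed in $\cP$.
\end{lem}

\begin{prop}\label{prop:Sullivan}
Let $C$ act continuously on a compact ENR $X$, with fixed set $F$.
\begin{enumerate}
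\item There is a natural equivalence $\check F \simeq (\wh X)^{hC}$. So $\check F$ depends only on the Borel equivalence class of $X$.
\item Restriction $t\inv H_C^*(X) \longra t\inv H^*(BC) \otimes \check H^*(F)$ is an isomorphism, and $\check H^*(F)$ has finite total dimension.
\item Let $B$ be a CW complex with trivial action. A Borel map $f: B \bor X$ determines a map $g: \wh B \longra \check F$ such that $f^*$ is the composite
\[
H_C^*(X) \longra H^*(BC) \otimes \check H^*(F) \xrightarrow{~1 \otimes g^*~} H^*(BC) \otimes H^*(B).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The $p$ translates of an embedding $X \longra \R^N$ form an equivariant embedding in $(\R^N)^p$. So $X$ is the intersection of a decreasing sequence of invariant compact polyhedra $U_i$, and $F = \bigcap U_i^C$. Since singular and \v{C}ech cohomology agree on $X$, the equivariant map $\wh X \longra \lim \wh U_i$ is an equivalence. Homotopy fixed points commute with limits. So Lemma~\ref{lem:Sullivan} gives (1).

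For an object of $\cP$ with $C$-action, define $H_C^*$ as the hypercohomology of $C$ with coefficients in its cochains. This agrees with Borel cohomology on completions and takes cofiltered limits to colimits. Hence the isomorphism in (2) is the colimit of the localization isomorphisms for the $U_i$. The finiteness follows because $H_C^*(X)$ is finitely generated over $\F_p[t]$.

In (3), $f$ induces a coherently equivariant map $\wh B \longra \wh X$. Since the action on $\wh B$ is trivial, this map factors equivariantly through $(\wh X)^{hC} \simeq \check F$. Apply $H_C^*$.
\end{proof}

\section{Iwasawa cohomology of Poincar\'e duality spaces}

Let $A \cong \Z_p^2$ be the free abelian pro-$p$ group on $a,b$, written multiplicatively. Let $A_j \cong (\Z/p^j)^2$ be its quotient by $p^j$-th powers. With $x := a-1$ and $y := b-1$, write
\[
\Lambda_j ~:=~ \F_p[A_j] ~=~ \F_p[x,y]/(x^{p^j},y^{p^j}) \quad\text{and}\quad \Lambda ~:=~ \lim \Lambda_j ~=~ \F_p[[x,y]].
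\]
Let $\fm := (x,y)$. The abstract group algebra $\F_p[A]$ is a subring of $\Lambda$, because any finite subset of $A$ embeds in some $A_j$. It consists of the \emph{finite} linear combinations of the series $(1+x)^r(1+y)^s$ with $r,s \in \Z_p$.

\begin{defn}
A series $\varphi \in x\F_p[[x]]$ is \textbf{$A$-transcendental} if the prime ideal $(y-\varphi)$ of $\Lambda$ meets $\F_p[A]$ only in zero.
\end{defn}

\begin{defn}
Let $T \in \cP$ and $\alpha: T \longra BA := \lim BA_j$. Up to homotopy, $\alpha$ is an element of $\lim H^1(T;A_j)$. A finite $\Lambda_j$-module $L$ defines a local system on all sufficiently late stages of $T$, so defines groups $H^*(T;L)$. The \textbf{Iwasawa cohomology} of $(T,\alpha)$ consists of the $\Lambda$-modules
\[
\cH^i(T,\alpha) ~:=~ \lim\nolimits_j H^i(T;\Lambda_j).
\]
\end{defn}

\begin{rem}\label{rem:devissage}
Each finite $\Lambda_j$-module $L$ has a filtration with quotients $\F_p$. By the five lemma, a map that is an isomorphism on $H^i$ for all $i \leqslant k+1$ is an isomorphism on $H^i(-;L)$ for all $i \leqslant k$. Likewise $H^*(\wh B;L) = H^*(B;L)$ for any CW complex $B$.
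\end{rem}

We say that $T$ has \textbf{Poincar\'e duality} with top class $\mu \in H^d(T)$ if $H^*(T)$ is finite-dimensional, $H^d(T)=\F_p\mu$ is nonzero, and all the cup-product pairings into $H^d(T)$ are perfect.

\begin{lem}[Bredon, Chang--Skjelbred {\cite{Bredon,CS}}]\label{lem:Bredon}
Let $C$ act continuously on a closed orientable manifold. For each component $F$ of the fixed set, $\check F$ has Poincar\'e duality.
\end{lem}

The next proposition says that no cycle can carry the fundamental class of a Poincar\'e duality space with transcendental Iwasawa cohomology.

\begin{prop}\label{prop:nocycle}
Let $T \in \cP$ have Poincar\'e duality with top class $\mu$. Suppose that some $\cH^i(T,\alpha)$ has a submodule isomorphic to $\Lambda/(y-\varphi)$, where $\varphi$ is $A$-transcendental. Then $g^*\mu=0$ for every CW complex $B$ and map $g: \wh B \longra T$.
\end{prop}

\begin{proof}
Assume $g^*\mu \neq 0$. Since the coefficients form a field, we may pass to a subcomplex and assume that $B$ is finite and connected.

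For a finite $\Lambda_j$-module $L$, with contragredient $L^*$, cup product gives a map
\[
H^i(T;L) \longra \Hom\big(H^{d-i}(T;L^*), \F_p\mu\big).
\]
These maps commute up to sign with the long exact coefficient sequences, and they are isomorphisms for $L=\F_p$. By induction on length, they are isomorphisms for all $L$. Thus for each nonzero $u \in H^i(T;L)$ there is $v \in H^{d-i}(T;L^*)$ with $u \cup v = \mu$. Then $g^*u \cup g^*v \neq 0$. So $g^*$ is injective on $H^i(T;L)$.

The composite $\alpha \circ g$ gives a homomorphism $\pi_1 B \longra A$. Let $D$ be the cellular cochain complex of $B$ with the resulting local coefficients $\F_p[A]$. It is a finite complex of finitely generated free $\F_p[A]$-modules. Since inverse limits of finite groups are exact, we obtain an injection
\[
\cH^i(T,\alpha) \longra \lim\nolimits_j H^i(D \otimes \Lambda_j) ~=~ H^i(D \otimes \Lambda).
\]
Localize at $\fp := (y-\varphi)$. Since $\varphi$ is $A$-transcendental, the domain $\Lambda_\fp$ contains the field of fractions $\Bbbk$ of $\F_p[A]$. Hence
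\[
H^i(D \otimes \Lambda)_\fp ~=~ H^i(D \otimes \Bbbk) \otimes_\Bbbk \Lambda_\fp
\]
is a free $\Lambda_\fp$-module. But it contains the nonzero torsion module $\Lambda_\fp/\fp\Lambda_\fp$, a contradiction.
\end{proof}

\begin{thm}\label{thm:obstruction}
Let $C$ act continuously on a compact ENR $X$. Suppose that $X^C$ has a component $F$ such that $\check F$ satisfies the hypotheses of Proposition~\ref{prop:nocycle}. Then for any tame $C$-space $Z$ and any Borel map $f: Z \bor X$, the homomorphism
\[
f^*: t\inv H_C^*(X) \longra t\inv H_C^*(Z)
\]
is not injective. In particular, $X$ is not Borel equivalent to a tame $C$-space.
\end{thm}

\begin{proof}
After composing with a $C$-homotopy retraction, we may assume that $Z$ is a finite-dimensional $C$-CW complex. By Proposition~\ref{prop:Sullivan}(2), $X^C$ has finitely many components, and some class $w \in H_C^*(X)$ restricts to $t^k \otimes \mu$ on $F$ and to zero on the other components. Note $w$ is nonzero in $t\inv H_C^*(X)$.

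Let $B$ be a component of $Z^C$. The map $g$ of Proposition~\ref{prop:Sullivan}(3) carries $\wh B$ into the shape of one component of $X^C$. If that component is $F$, then $g^*\mu=0$ by Proposition~\ref{prop:nocycle}. So in every case $f^*w$ vanishes on $BC \x B$. Thus $f^*w$ comes from $H_C^*(Z,Z^C) = H^*(Z/C,Z^C)$. These groups vanish above the dimension of $Z$. Therefore a power of $t$ annihilates $f^*w$.
\end{proof}

\section{Transcendental series of a prescribed form}

Put $s_k := 1+p+\cdots+p^{k-1}$, so $s_0=0$. For a sequence $h=(h_0,h_1,\ldots)$ of polynomials with coefficients in $\{0,1\}$, define
\begin{equation}\label{eq:phi}
\varphi_h ~:=~ \sum_{k \geqslant 0} x^{s_k+s_{k+1}}\, h_k\big(x^{p^k}\big) ~\in~ x\F_p[[x]].
\end{equation}
These are the series that we shall realize geometrically. We find transcendental ones by counting.

For $m \geqslant 1$, let $E_m$ be the set of $\varphi \in x\F_p[[x]]$ such that $g(x,\varphi)=0$ for some $g \notin \fm^{m+1}$ that is a linear combination of at most $m$ elements of $A$. A series is $A$-transcendental if and only if it lies in no $E_m$.

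\begin{lem}\label{lem:count}
For each $m$, the number of residues modulo $x^N$ of elements of $E_m$ is bounded by a polynomial in $N$.
\end{lem}

\begin{proof}
Let $N>m$ and $N' := (m+1)N$. Choose $j$ with $N' \leqslant p^j < pN'$. The image of $g$ in $\Lambda_j$ determines $g(x,\varphi)$ modulo $x^{N'}$ for every $\varphi \in x\F_p[[x]]$. The elements $g$ in the definition of $E_m$ have at most $(p^{2j+1})^m \leqslant (p^3N'^2)^m$ images in $\Lambda_j$. So it suffices to show, for a fixed $g \notin \fm^{m+1}$, that the solutions of $g(x,\varphi) \equiv 0 \pmod{x^{N'}}$ have at most $m$ residues modulo $x^N$.

Assume $\varphi_0,\ldots,\varphi_m$ are solutions that are distinct modulo $x^N$. Successive division by $y-\varphi_0, \ldots, y-\varphi_m$ gives Newton's formula
\[
g ~=~ \sum_{k=0}^m g_k \prod_{i<k}(y-\varphi_i) \,+\, q \prod_{i \leqslant m}(y-\varphi_i),
\]
with $q \in \Lambda$ and with the divided differences
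\[
g_k ~=~ \sum_{i \leqslant k} \frac{g(x,\varphi_i)}{\prod_{l \leqslant k,\, l \neq i}(\varphi_i-\varphi_l)} ~\in~ \F_p[[x]].
\]
Each $g_k$ has order at least $N'-mN = N > m$. Hence $g \in \fm^{m+1}$, a contradiction.
\end{proof}

The group $\Aut(A)=GL_2(\Z_p)$ acts on $\Lambda$, and so on its set of ideals.

\begin{prop}\label{prop:series}
There are continuum many sequences $h$ such that the series $\varphi_h$ are $A$-transcendental and the ideals $(y-\varphi_h)$ lie in distinct $\Aut(A)$-orbits.
\end{prop}

\begin{proof}
The ideal $(y-\varphi)+\fm^N = (y-\varphi,x^N)$ determines, and is determined by, the residue of $\varphi$ modulo $x^N$. Call two residues \emph{related} if these ideals lie in one orbit. The action on $\Lambda/\fm^N$ factors through $GL_2(\Z/p^j)$ whenever $p^j \geqslant N$. So each residue is related to at most $(pN)^4$ residues.

We construct integers $1=N_0<N_1<\cdots$ and, for each binary word of length $k$, polynomials $h_0,\ldots,h_{k-1}$ extending those for its initial subwords. Suppose this is done for length $k$. Given $N>N_k$, consider the $h_k$ for which all exponents in the $k$-th term of \eqref{eq:phi} lie in $[N_k,N)$. Their number grows exponentially with $N$, and they give distinct residues modulo $x^N$.

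For each of the $2^{k+1}$ words of length $k+1$ in turn, choose such an $h_k$ so that the residue of the partial sum of \eqref{eq:phi} is neither a residue of $E_{k+1}$ nor related to the residue for an earlier word of that length. By Lemma~\ref{lem:count}, the number of excluded choices is polynomial in $N$. So this is possible for some large $N =: N_{k+1}$.

An infinite binary word now defines a sequence $h$. Modulo $x^{N_k}$, the series $\varphi_h$ is the sum of its first $k$ terms. So $\varphi_h$ lies in no $E_k$, and distinct words give unrelated residues for large $k$.
\end{proof}

\section{Geometric realization, I: a telescope}

Fix a sequence $h$, and write $\varphi := \varphi_h$. For $k \geqslant 0$, let $K_k$ and $L_k$ be copies of $S^1 \vee S^2 \vee S^2$, with the summands representing $a \in \pi_1$ and $v,u \in \pi_2$. Let $L_{-1} := S^1 \vee S^1 \vee S^2$, with the summands representing $a,b \in \pi_1$ and $v \in \pi_2$. Using the action of $\pi_1$ on $\pi_2$, define based cellular maps
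\begin{equation}\label{eq:zigzag}
L_{-1} \xleftarrow{~\lambda_0~} K_0 \xrightarrow{~\rho_0~} L_0 \xleftarrow{~\lambda_1~} K_1 \xrightarrow{~\rho_1~} L_1 \longleftarrow \cdots
\end{equation}
by their values on the three summands:
\[
\begin{array}{l|ccc}
 & a & v & u \\ \hline
\lambda_0 & a & v & (b-1)v \\
\lambda_k \quad (k \geqslant 1) & a^p & (a-1)v & u \\
\rho_k \quad (k \geqslant 0) & a & v & (a-1)\big(u + h_k(a-1)\cdot v\big).
\end{array}
\]
Here $h_k(a-1)$ is the value of the polynomial $h_k$ at $a-1$. Let $\Phi$ be the union of the mapping cylinders in \eqref{eq:zigzag}. It is a locally finite $3$-complex, in which the base points sweep out a ray. Its \textbf{tail} $\Phi_k$ is the part from $L_k$ onward.

The group $\pi_1\Phi$ is free on the classes $a,b$ of $L_{-1}$, and the circle of $L_k$ represents $a^{p^k}$ for $k \geqslant 0$. Let $\alpha: \pi_1\Phi \longra A$ be the evident homomorphism.

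\begin{lem}\label{lem:telescope}
There is an isomorphism $\cH^3(\wh\Phi,\alpha) \cong \Lambda/(y-\varphi)$. For $k \geqslant 0$, the inclusion $\Phi_{k+1} \longra \Phi_k$ is zero on reduced mod $p$ homology.
\end{lem}

\begin{proof}
Collapse the ray. Put $x_k := x^{p^k}$, so that the circle of $L_k$ acts on $\Lambda_j$ as $1+x_k$. The $3$-cells are the cylinders $V_k$ and $U_k$ on the spheres $v$ and $u$ of $K_k$. If a $2$-cochain with coefficients in $\Lambda_j$ has values $v_k$ and $u_k$ on the spheres of $L_k$, then its coboundary has values
\begin{align*}
V_0 &\longmapsto v_0 - v_{-1}, & U_0 &\longmapsto x_0\big(u_0+h_0(x_0)v_0\big) - y\,v_{-1},\\
V_k &\longmapsto v_k - x_{k-1}v_{k-1}, & U_k &\longmapsto x_k\big(u_k+h_k(x_k)v_k\big) - u_{k-1} \qquad (k \geqslant 1).
\end{align*}
Prescribe $v_{-1}$ and the values on all $3$-cells except $U_0$. There is a unique solution: the $v_k$ are found by upward recursion, and then the $u_k$ by downward recursion, since $x_k=0$ in $\Lambda_j$ for $k \geqslant j$. If the prescribed values on the $3$-cells are zero, then $v_k = x^{s_k}v_{-1}$, and the value on $U_0$ is
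\[
\sum_{k \geqslant 0} x_0 x_1 \cdots x_k\, h_k(x_k)\, v_k \,-\, y\,v_{-1} ~=~ (\varphi-y)\,v_{-1}.
\]
Thus every $3$-cochain is cohomologous to one supported on $U_0$, and such a cochain is a coboundary if and only if its value is a multiple of $y-\varphi$. So $H^3(\Phi;\Lambda_j) = \Lambda_j/(y-\varphi)$, compatibly in $j$. Pass to the limit.

On mod $p$ homology, $\rho_k$ acts on $(a,v,u)$ as $(1,1,0)$, and $\lambda_k$ acts as $(0,0,1)$ for $k \geqslant 1$. So, for $k \geqslant 0$, the reduced homology of $\Phi_k$ has as a basis the classes $a,v$ of $L_k$, and those of $L_{k+1}$ vanish in it.
\end{proof}

Next we enlarge $\Phi$ to a $C$-complex whose end is integrally trivial. Let $V$ be the plane on which a generator of $C$ acts by rotation through $2\pi/p$.

\begin{prop}\label{prop:Y}
There is a locally finite simplicial $C$-complex $Y$ of dimension $5$, with invariant subcomplexes $Y_0 \supset Y_1 \supset \cdots$ that are cofinal among the neighborhoods of infinity, such that:
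\begin{enumerate}
\item $Y^C \simeq \Phi$, by a map restricting to equivalences $Y_k^C \simeq \Phi_k$;
\item $Y \simeq S^3 \vee S^3 \vee S^4 \vee S^5$;
\item $Y_k \simeq S^3 \vee S^4$, and $Y_{k+1} \longra Y_k$ is zero on reduced integral homology.
\end{enumerate}
\end{prop}

\begin{proof}
Smash \eqref{eq:zigzag} with the one-point compactification $S^V$. This gives a diagram of based $C$-maps whose diagram of fixed sets is \eqref{eq:zigzag}. For $k \geqslant 1$, the map $\lambda_k \wedge \id$ restricts to a self-map of degree $p$ of the $3$-sphere $S^1 \wedge S^V$. Alter it equivariantly on a free orbit of small $3$-balls, by adding on each a map of degree $-1$. This is possible since $C$ preserves orientation. The degree becomes zero, and the map of fixed sets is unchanged.

Triangulate the spaces so that invariant simplices are fixed pointwise. After subdividing the sources, replace the maps by based equivariant simplicial approximations. Let $Y$ be the union of their simplicial mapping cylinders, and let $Y_k$ be the tails. Then (1) holds.

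Now forget the action. For $\gamma \in \pi_1$ and $w \in \pi_2$, the classes $\gamma w$ and $w$ are freely homotopic, so $(\gamma-1)w$ has null-homotopic double suspension. Hence, up to based homotopy, the maps of the new diagram respect the wedge summands. On the summands $(a,v,u)$, those coming from $\lambda_0$ and $\rho_k$ are $(\id,\id,0)$, and those coming from $\lambda_k$ with $k \geqslant 1$ are $(0,0,\id)$. Up to homotopy, the telescope is therefore a wedge of cones, the three spheres of $L_{-1} \wedge S^V$, and the suspension of the summand $u$ of $K_0 \wedge S^V$. This is (2). Likewise $Y_k$ is, up to homotopy, a wedge of cones and the summands $a,v$ of $L_k \wedge S^V$. The corresponding summands of $L_{k+1} \wedge S^V$ lie in the cones. This is (3).
\end{proof}

\section{Geometric realization, II: closing up the end}

Write $N^+ = N \cup \{\infty\}$ for the one-point compactification. Write $H_e^*(N)$ for the \textbf{cohomology of the end}, that is, the colimit of the cohomology of the complements of compact sets. There is a long exact sequence
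\begin{equation}\label{eq:end}
\cdots \longra H_c^i \longra H^i \longra H_e^i \longra H_c^{i+1} \longra \cdots,
\end{equation}
for pairs as well as for spaces. We need two classical theorems.

\begin{lem}[Browder--Levine--Livesay {\cite{BLL}}]\label{lem:BLL}
Let $N$ be an open PL manifold of dimension $m \geqslant 6$ with finitely generated integral homology. Suppose that $N$ has arbitrarily small simply connected neighborhoods of infinity. Then $N$ is the interior of a compact manifold with simply connected boundary.
\end{lem}

If moreover $H_e^*(N;\Z) \cong H^*(S^{m-1};\Z)$, then this boundary is a homotopy sphere. So it is homeomorphic to a sphere, and $N^+$ is a closed manifold.

\begin{lem}[Kirby {\cite{Kirby}}]\label{lem:Kirby}
A codimension-one submanifold of a manifold of dimension at least four, both without boundary, has no isolated non-locally-flat point.
\end{lem}

Fix $n \geqslant 23$, and regard $\R^n$ as the representation $\R^{n-12} \oplus V^6$. After subdivision, $Y/C$ is a locally finite $5$-complex, so it has a proper PL embedding in $\R^{n-12}$. Define a $C$-map $Y \longra V^6$, linear on the barycentric subdivision, that sends the barycenters of fixed simplices to $0$ and those of the other $i$-simplices to nonzero vectors in the $(i+1)$-st summand. It vanishes exactly on $Y^C$. Together these maps give a proper equivariant PL embedding $Y \subset \R^n$.

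Choose an invariant triangulation of $\R^n$ in which $\R^{n-12}$ is a subcomplex and $Y$ is a full subcomplex. Let $\chi: \R^n \longra [0,1]$ be the simplicial map with $\chi\inv(0)=Y$. Then $W := \chi\inv[0,\frac12]$ is an invariant regular neighborhood of $Y$ \cite[Ch.~3]{RS}. It is a PL manifold, and the join lines make it the mapping cylinder of $r|\partial W$, where $r: W \longra Y$ is a proper equivariant retraction. In the same way, $W^C$ is a regular neighborhood of $Y^C$ in $\R^{n-12}$. Let $DW$ be the double of $W$, and define the compact $C$-space
\[
M_h ~:=~ (DW)^+.
\]

\begin{prop}\label{prop:manifold}
The space $M_h$ is homeomorphic to the manifold $M^n$ of the introduction.
\end{prop}

\begin{proof}
In this proof coefficients are integral. First we apply Lemma~\ref{lem:BLL} to $\partial W$ and $DW$.

Let $O$ be $Y$ or an open regular neighborhood of some $Y_k$ in $Y$. Then $r\inv(O) \simeq O$ is simply connected (\ref{prop:Y}). Since $Y$ has codimension at least three, so is
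\[
r\inv(O) - Y ~\cong~ \big(\partial W \cap r\inv(O)\big) \x [0,1).
\]
By van Kampen's theorem, so is the double of $r\inv(O)$. Thus $\partial W$ and $DW$ are simply connected and have arbitrarily small simply connected neighborhoods of infinity.

By Proposition~\ref{prop:Y}(3), $H_e^*(W) = H_e^*(Y)$ is $\Z$ in degree zero and vanishes otherwise. So $H_c^*(W) \cong \widetilde H^*(W)$ by \eqref{eq:end}, and this is finitely generated and free. Since $H_i(W,\partial W) \cong H_c^{n-i}(W)$, both $\partial W$ and $DW$ have finitely generated homology. By universal coefficients, the map $H_k(W) \longra H_k^{\mathrm{lf}}(W)$ to locally finite homology is an isomorphism for $k>0$ and is $\Z \longra 0$ for $k=0$. Lefschetz duality identifies it with $H_c^{n-k}(W,\partial W) \longra H^{n-k}(W,\partial W)$. Hence $H_e^*(W,\partial W)$ is $\Z$ in degree $n-1$ and vanishes otherwise. The sequences of the pairs $(W,\partial W)$ and $(DW,W)$ now give
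\[
H_e^*(\partial W) \cong H^*(S^{n-2}) \quad\text{and}\quad H_e^*(DW) \cong H^*(S^{n-1}).
\]
Therefore $\Sigma := (\partial W)^+$ and $M_h$ are closed simply connected manifolds.

The hypersurface $\Sigma \subset M_h$ is locally flat away from $\infty$, so everywhere (\ref{lem:Kirby}). Thus $W^+$ is a compact manifold with boundary $\Sigma$, and $M_h$ is its double. Since $\infty$ is a boundary point, $W^+ \simeq W \simeq Y$.

Represent the four summands of Proposition~\ref{prop:Y}(2) by disjoint PL spheres in $\Int\,W$. Each is unknotted in $\R^n$, so has a regular neighborhood $S^k \x D^{n-k}$. Join these neighborhoods by three tubes to form their boundary connected sum $W_0 \subset \Int\,W$. Then $W_0 \longra W^+$ is a homology equivalence. By general position, $W^+ - \Int\,W_0$ is simply connected, as are its two boundary components. So it is an $h$-cobordism, hence a product \cite{KS}. Therefore $W^+ \cong W_0$, and $M_h \cong DW_0 = M^n$.
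\end{proof}

\begin{prop}\label{prop:fixed}
The fixed set $F$ of $M_h$ is connected. There is a map $\alpha: \check F \longra BA$ whose two coordinates form a $\Z_p$-basis of $\lim \check H^1(F;\Z/p^j)$, and
\[
\cH^3(\check F,\alpha) ~\cong~ \Lambda/(y-\varphi_h).
\]
\end{prop}

\begin{proof}
Note $F$ is the one-point compactification of the double of $W^C$, so is connected. Folding retracts it onto $(W^C)^+$, whose complement is a copy of $\Int\,W^C$. So there are exact sequences
\[
0 \longra H_c^i(\Int\,W^C) \longra \check H^i(F) \longra \check H^i\big((W^C)^+\big) \longra 0.
\]
The first term is $H_{n-12-i}(\Phi)$, which vanishes for $i \leqslant 7$ as $\Phi$ has dimension three. By Lemma~\ref{lem:telescope} and Proposition~\ref{prop:Y}(1), $H_e^*(W^C)$ is $\F_p$ in degree zero and vanishes otherwise. So, by \eqref{eq:end}, the last term restricts isomorphically to $H^i(W^C) = H^i(\Phi)$. Thus $\wh\Phi \longra \check F$ is an isomorphism on $H^i$ for all $i \leqslant 7$.

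By Remark~\ref{rem:devissage} and its analogue for the constant coefficients $\Z/p^j$, the class $\alpha$ of Lemma~\ref{lem:telescope} extends to $\check F$, its coordinates form a basis, and $\cH^3(\check F,\alpha) \cong \cH^3(\wh\Phi,\alpha)$.
\end{proof}

\section{Fixed sets without first cohomology}

Our obstruction lives on covers of the fixed set. We now show, for simply connected spaces, that there is no obstruction at all when such covers are absent. The following facts are standard \cite{Sullivan,Lurie}.

\begin{lem}[Sullivan]\label{lem:finitetype}
If $T \in \cP$ has $H^1(T)=0$ and each $H^i(T)$ finite-dimensional, then $H^*(T) \longra H^*(|T|)$ is an isomorphism. If $X$ is simply connected of finite type, then $\pi_*|\wh X| = \pi_*X \otimes \Z_p$.
\end{lem}

\begin{thm}\label{thm:positive}
Let $C$ act continuously on a simply connected compact ENR $X$. Suppose that the fixed set $F$ has $\check H^1(F)=0$. Then $X$ is Borel equivalent to a finite-dimensional $C$-CW complex.
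\end{thm}

\begin{proof}
By Lemma~\ref{lem:finitetype}, the homotopy fiber $Q$ of $X \longra |\wh X|$ is connected and has uniquely $p$-divisible homotopy groups. It is a simple space, since $X$ is simply connected. Each homotopy fiber of
\[
X^{hC} \longra |\wh X|^{hC} ~\simeq~ |\check F|
\]
is $Q^{hC}$ for some coherent action on $Q$. As $H^i(C;\pi_*Q)=0$ for $i>0$, obstruction theory shows that $Q^{hC}$ is nonempty and connected, with homotopy groups $(\pi_*Q)^C \subset \pi_*Q$. So it too is simple with uniquely $p$-divisible homotopy groups, hence is $\F_p$-acyclic. By Lemma~\ref{lem:finitetype} and Proposition~\ref{prop:Sullivan}(2), it follows that $\check H^*(F) \longra H^*(X^{hC})$ is an isomorphism, and that these groups vanish above some degree $d$.

In a CW model of $X^{hC}$, take the $d$-skeleton together with a set of $(d+1)$-cells whose boundaries form a basis of the mod $p$ cellular $d$-boundaries. The resulting complex $Z_0$ has the mod $p$ homology of $X^{hC}$. Give it the trivial action. It has a $C$-map to $X' := \Map(EC,X)$, which by Proposition~\ref{prop:Sullivan} is an isomorphism on $t\inv H_C^*$.

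Fix $m > \max(d+1, \dim X, 2)$. Attach free $C$-cells of dimension at most $m$ to obtain an $m$-connected $C$-map $Z_1 \longra X'$. This does not change $t\inv H_C^*$. The only relative integral homology group is
\[
P ~:=~ H_{m+1}(X',Z_1;\Z) ~=~ H_m(Z_1;\Z),
\]
which is free abelian. Since $t\inv H_C^*(X',Z_1)=0$, the Tate cohomology of $\Hom(P,\F_p)$ vanishes, hence so does that of $P/pP$. So $P$ is a projective $\Z C$-module \cite[VI:\S8]{Brown}. By Eilenberg's swindle, $P$ becomes free after enough free orbits of trivial $m$-cells are attached. By the Hurewicz theorem, we may then attach free $(m+1)$-cells along a basis. The resulting $C$-map $Z \longra X'$ is a homology equivalence of simply connected spaces. Its adjoint is a Borel equivalence $Z \bor X$.
\end{proof}

\section{Wild equivariant manifolds}

We arrive at the main theorem.

\begin{thm}\label{thm:main}
Let $p$ be a prime and $n \geqslant 23$. There is a family of continuum many actions of $C=\Z/p$ on
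\[
M^n ~=~ (S^3 \x S^{n-3}) \,\#\, (S^3 \x S^{n-3}) \,\#\, (S^4 \x S^{n-4}) \,\#\, (S^5 \x S^{n-5})
\]
with the following properties.
\begin{enumerate}
\item On the complement of one fixed point, each action is piecewise linear for some PL structure, and its fixed set there is a manifold.
\item For each action, no Borel map $Z \bor M^n$ from a tame $C$-space is injective on $t\inv H_C^*$. In particular, the action is not Borel equivalent to any finite-dimensional $C$-CW complex, nor to any action on a manifold with locally contractible fixed set.
\item No two of the actions are Borel equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
Take the $C$-spaces $M_h$ for the sequences $h$ of Proposition~\ref{prop:series}. They are homeomorphic to $M^n$ (\ref{prop:manifold}), and (1) holds by construction.

The fixed set $F$ of $M_h$ is connected, and $\cH^3(\check F,\alpha) \cong \Lambda/(y-\varphi_h)$ with $\varphi_h$ an $A$-transcendental series (\ref{prop:fixed}). Also $\check F$ has Poincar\'e duality (\ref{lem:Bredon}). So (2) follows from Theorem~\ref{thm:obstruction} and Example~\ref{exm:tame}.

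The Borel equivalence class of $M_h$ determines $\check F$ (\ref{prop:Sullivan}). By the basis property in Proposition~\ref{prop:fixed}, $\check F$ determines $\alpha$ up to $\Aut(A)$. So it determines the $\Aut(A)$-orbit of the annihilator $(y-\varphi_h)$ of $\cH^3(\check F,\alpha)$. These orbits are distinct, which gives (3).
\end{proof}

\begin{cor}\label{cor:deform}
Equip $M^n$ with any action from Theorem~\ref{thm:main}.
\begin{enumerate}
\item No action on $M^n \x [0,1]$ restricts to this action at one end and to a tame action at the other.
\item For no action on $\R^k$ is the diagonal action on $M^n \x \R^k$ tame.
\item No tame action on a closed connected oriented $n$-manifold admits an equivariant map, or even a Borel map, to $M^n$ of degree prime to $p$.
\end{enumerate}
Moreover, the space of homeomorphisms of $M^n$ of period $p$ has continuum many path components that contain no tame action.
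\end{cor}

\begin{proof}
The inclusions of the two ends in (1), and the projection to $M^n$ in (2), are Borel equivalences. For a map $f$ as in (3), the fiberwise Gysin homomorphism over $BC$ satisfies $f_! f^* = \deg f$. So $f^*$ is injective on $H_C^*$, hence on $t\inv H_C^*$. All three statements now follow from Theorem~\ref{thm:main}(2). A path of actions is an action on $M^n \x [0,1]$, so the last statement follows from (1) and Theorem~\ref{thm:main}(3).
\end{proof}

The Borel construction of $M_h$ is a bundle over $BC$, with closed $2$-connected fiber, that has no finite-dimensional realization. The fiber can be made simpler still.

\begin{cor}\label{cor:wedge}
For each prime $p$ and each $n \geqslant 23$, there is a fibration over $B\Z/p$, with fiber a finite wedge of $n$-spheres up to homotopy, that is not fiber homotopy equivalent to the Borel construction of any finite-dimensional $\Z/p$-CW complex.
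\end{cor}

\begin{proof}
Attach to $M_h$ finitely many free $C$-cells of dimension at most $n$, so as to kill the homotopy groups below degree $n$. The result is a compact ENR with the homotopy type of a finite wedge of $n$-spheres. Its fixed set is still $F$. Apply Theorem~\ref{thm:obstruction}.
\end{proof}

Finally, we return to the generality of \cite{Khan}. Proper actions of torsion-free Lie groups are free, so Khan's theorem applies to all of them. Every other Lie group has a counterexample.

\begin{cor}\label{cor:Lie}
Let $G$ be a Lie group with a nontrivial element of finite order. There is a cocompact Palais-proper action of $G$ on a manifold that is not Borel equivalent to any finite-dimensional $G$-CW complex.
\end{cor}

\begin{proof}
Choose $C \leqslant G$ of prime order and $M_h$ as in Theorem~\ref{thm:main}. Consider the manifold $G \x_C M_h$. Assume it is Borel equivalent to a finite-dimensional $G$-CW complex $Z$. The cells $G/H \x D^k$ are smooth $C$-manifolds of bounded dimension. By equivariant triangulation and cellular approximation, $Z$ is $C$-homotopy equivalent to a finite-dimensional $C$-CW complex.

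Let $G_1$ be the subgroup generated by $C$ and the identity component. The component $G_1 \x_C M_h$ is $C$-invariant, and it is Borel equivalent over $C$ to the corresponding component of $Z$, which is tame. Since $G_1$ has finitely many components, it has a maximal compact subgroup $K \geqslant C$, and $K \longra G_1$ is a homotopy equivalence. So the closed $C$-manifold $X := K \x_C M_h$ is also Borel equivalent to a tame $C$-space.

The identity component of the normalizer $N_K C$ centralizes $C$. So the component of $X^C$ containing $F = M_h^C$ is $J \x F$, where $J$ is the identity component of $N_K C/C$. Its shape has Poincar\'e duality. Since it retracts onto $F$, its Iwasawa cohomology has $\Lambda/(y-\varphi_h)$ as a summand. This contradicts Theorem~\ref{thm:obstruction}.
\end{proof}

\begin{rem}
The bound $n \geqslant 23$ comes from a crude embedding, and we do not determine the least dimension of an example. Our fixed sets have $\dim \check H^1(F)=2$, whereas Theorem~\ref{thm:positive} treats $\dim \check H^1(F)=0$. The intermediate case is not decided here.
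\end{rem}

\end{document}
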